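\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Tss}{T_{\mathrm{ss}}}
\newcommand{\Tmf}{T_{\mathrm{mf}}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
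\newcommand{\sH}{\mathsf H}

\title[Sharp thresholds for nonlinear exchange dynamics]{Sharp Thresholds for Nonlinear Exchange Dynamics on Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbaszadeh Minab, Caputo, Chen, Morellini and Sinclair introduced two nonlinear dynamics for the hard-core model. The \emph{single-site} dynamics conserves the vertex marginals, and the \emph{mean-field} dynamics conserves the density. On graphs of maximum degree $\Delta$, they proved convergence in $O(n\log n)$ steps when the conserved quantities are below $\frac1{3(\Delta+1)}$. They conjectured that the single-site threshold is $\frac1{\Delta+1}$.

We prove this conjecture, in the stronger form of a one-step contraction of relative entropy with constants independent of $\Delta$. We also show that the mean-field threshold is exactly the critical density $\alpha_c(\Delta)$. As an application, the associated particle system samples from the hard-core model with prescribed marginals up to $\frac1{\Delta+1}$ in time $\widetilde O(n^2/\eps^2)$. The main new tool is a switching inequality for three independent samples. It implies that a hard-core model on any graph is coupling independent as soon as its marginals are below $1/\Delta$, the critical marginal on the regular tree.
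\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and maximum degree $\Delta$, and let $\Omega_G$ be its family of independent sets. The \emph{hard-core model} with fugacities $\lambda=(\lambda_v)_{v\in V}$ is the distribution
\[
\mu_\lambda(\sigma)\propto\prod_{v\in\sigma}\lambda_v,\qquad\sigma\in\Omega_G .
\]
For $\Delta\ge3$, the worst-case complexity of sampling from $\mu_\lambda$ changes at the tree uniqueness threshold $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$.

The model can also be specified by its statistics. A distribution $p$ on $\Omega_G$ has \emph{marginals} $m_v(p)=p(v\in\sigma)$ and \emph{density} $\alpha(p)=\frac1n\sum_vm_v(p)$. We write $\mu^m$ for the hard-core measure with marginal vector $m$, and $\mu^\alpha$ for the one with constant fugacity and density $\alpha$. These are the maximum entropy distributions under the respective constraints. Abbaszadeh Minab, Caputo, Chen, Morellini and Sinclair \cite{ACCMS} proposed nonlinear dynamics that converge to them without knowledge of the fugacities, following earlier work on the Ising model \cite{CS,CM}. This paper answers the following question.
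\begin{itemize}
\item \emph{For which marginals, and for which densities, do these dynamics converge rapidly on every graph?}
\end{itemize}

\subsection{Nonlinear exchange dynamics}
Given $p$, draw $\sigma,\sigma'\sim p$ independently and choose vertices $v,u$. Exchange the bits $\sigma_v$ and $\sigma'_u$ if both resulting sets are independent, and output the first set. If $u=v$ is uniformly random, the law of the output is denoted $\Tss(p)$. If $u,v$ are independent and uniform, it is denoted $\Tmf(p)$. Iterating these maps gives the \emph{single-site} and \emph{mean-field} dynamics, which conserve $m(p)$ and $\alpha(p)$ respectively.

\subsection{Convergence of nonlinear dynamics}
By \cite[Theorem 1.2]{ACCMS}, both dynamics converge in $O(n\log n)$ steps when the conserved quantities are at most $\frac{1-\delta}{3(\Delta+1)}$. In \cite[Section 6]{ACCMS} it is conjectured that the factor $3$ can be removed for the single-site dynamics. Our main theorem proves this under a weaker, local hypothesis. Let $N(v)$ and $N^+(v)$ be the open and closed neighborhoods of $v$. We call $m$ \emph{$\delta$-admissible} if
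\[
m_v>0\quad\text{and}\quad\sum_{u\in N^+(v)}m_u\le1-\delta\qquad\text{for all }v\in V.
\]
This holds whenever $0<m_v\le\frac{1-\delta}{\Delta+1}$ for all $v$. We write $H(\cdot\mid\cdot)$ for relative entropy.

\begin{theorem}\label{thm:ss}
For every $\delta\in(0,1)$ there is $c=c(\delta)>0$ such that, on every graph and for every $p$ with $\delta$-admissible marginal vector $m$,
\[
H(\Tss(p)\mid\mu^m)\le\Bigl(1-\frac cn\Bigr)H(p\mid\mu^m).
\]
Consequently, $\|\Tss^t(p)-\mu^m\|_\TV\le\sqrt n\,e^{-ct/(2n)}$ for all $t\in\mathbb N$.
\end{theorem}

The threshold is optimal for every $\Delta\ge2$. Let $G$ be $K_{\Delta+1,\Delta+1}$ with a perfect matching removed, and let $p$ be uniform on the $\Delta+1$ removed pairs. All marginals equal $\frac1{\Delta+1}<\frac12$, so $\mu^m$ exists on this bipartite graph and has full support. But each pair is a maximal independent set, so $\Tss(p)=p\ne\mu^m$.

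For the mean-field dynamics the threshold is lower. It is the critical density of Davies and Perkins \cite{DP},
\[
\alpha_c(\Delta)=\frac{\lambda_c(\Delta)}{1+(\Delta+1)\lambda_c(\Delta)}\sim\frac{e}{(1+e)\Delta}.
\]

\begin{theorem}\label{thm:mf}
Let $\Delta\ge3$ and $0<\alpha<\frac1{\Delta+1}$. All graphs below have $n$ vertices and maximum degree $\Delta$, and $p$ has density $\alpha$.
\begin{enumerate}
\item There is $c=c(n,\alpha,\Delta)>0$ such that $H(\Tmf(p)\mid\mu^\alpha)\le(1-c/n)H(p\mid\mu^\alpha)$ for all $G$ and $p$. Consequently, $\|\Tmf^t(p)-\mu^\alpha\|_\TV\le\sqrt n\,e^{-ct/(2n)}$.
\item If $\alpha\le(1-\delta)\alpha_c(\Delta)$, then $c$ can be chosen to depend only on $\delta$.
\item If $\alpha>\alpha_c(\Delta)$, then there are $c'=c'(\alpha,\Delta)>0$, arbitrarily large graphs $G$, and distributions $p$ with $\|\Tmf^t(p)-\mu^\alpha\|_\TV\ge\frac14$ for all $t\le e^{c'n}$.
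\end{enumerate}
\end{theorem}

Part (1) and Theorem~\ref{thm:ss} give the exponential ergodicity conjectured in \cite[Section 6]{ACCMS}. A continuous-time version of (2), with a rate depending also on $\Delta$ and on a lower bound for $\alpha$, is \cite[Theorem 1.3]{ACCMS}. Part (3) confirms a prediction made after that theorem.

Our proofs start from the observation that one nonlinear step is a lazy Glauber step whose fugacities depend on the current distribution. For marginals or densities below $\alpha_c(\Delta)$, these fugacities are below $\lambda_c(\Delta)$, and known methods apply. In Theorem~\ref{thm:ss}, however, they can be of order $1/(\delta\Delta)$, far above $\lambda_c(\Delta)$. We therefore need to deduce decay of correlations from the marginals alone. The equilibrium form of this step is the following, where $W_1$ is the Wasserstein distance for the Hamming metric.

\begin{theorem}\label{thm:ci}
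Suppose that the marginals of $\mu_\lambda$ satisfy $\sum_{u\in N(v)}m_u\le1-\delta$ for all $v$. Let $\nu$ be the hard-core measure with the same fugacities on any induced subgraph of $G$, and let $u$ be a vertex of this subgraph. Then
\[
W_1\bigl(\nu(\cdot\mid\sigma_u=1),\,\nu(\cdot\mid\sigma_u=0)\bigr)\le\frac1\delta .
\]
\end{theorem}

Both the threshold and the constant are sharp. On a tree with all marginals equal to $a$, conditioning at $u$ changes a marginal at distance $k$ by $(\frac a{1-a})^k$. On deep $\Delta$-regular trees, the sum of these changes tends to $1/(1-\Delta a)$ if $a<1/\Delta$, and diverges if $a=1/\Delta$.

As in disagreement percolation \cite{BS}, we bound the cluster of $u$ in the symmetric difference of two independent samples. The new idea is to compare this cluster with a \emph{third} sample. A switching argument shows that, on average, the cluster has at most one more vertex than it has edges to the third sample. The expected number of such edges is controlled by the marginals. The argument survives when the third sample is only approximately Gibbs, and this yields Theorem~\ref{thm:ss}.

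\subsection{Algorithms via particle systems}
The single-site \emph{particle system} of \cite{ACCMS} consists of $N$ independent sets, with each vertex $v$ lying in exactly $\lfloor Nm_v\rfloor$ of them. A step picks a vertex and two distinct particles uniformly at random, and attempts the exchange at that vertex.

\begin{theorem}\label{thm:alg}
Let $m$ be $\delta$-admissible with $m_v\ge\delta$ for all $v$, and let $\eps\in(0,1)$. There are $N=O_\delta(n\eps^{-2}\log\frac{2n}\eps)$ and $t=O_\delta(n^2\eps^{-2}\log^2\frac{2n}\eps)$ such that, after $t$ steps of the particle system from any initial state, a uniformly chosen particle is within total variation distance $\eps$ of $\mu^m$.
\end{theorem}

In \cite[Theorem 1.5]{ACCMS} this sampler is analyzed through a reduction to colorings, giving time $\widetilde O(n^3/\eps^4)$ for marginals below $\frac1{2(\Delta+1)}$. With Yang's recent theorem on $(1+1/e+o(1))\Delta$ colors \cite{Yang}, the same reduction gives polynomial time below $\frac e{(1+e)(\Delta+1)}$. The widest range we know of for any earlier algorithm is $m_v<\alpha_c(\Delta)$, where gradient descent takes time $\widetilde O(n^2/\eps^2)$ \cite[Appendix A.2]{ACCMS}. Theorem~\ref{thm:alg} attains this running time up to $\frac1{\Delta+1}$, a range that \cite{ACCMS} reaches only under the mixing conjecture for colorings.

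\section{Preliminaries and basic properties}

\subsection{Hard-core measures and marginals}
For $x\in\mathbb R^V$ and $A\subseteq V$, let $x(A)=\sum_{v\in A}x_v$ and $x^A=\prod_{v\in A}x_v$. We identify sets with their indicator vectors. We write $\sigma+v$ for $\sigma\cup\{v\}$ and $\sigma_{-v}$ for the restriction of $\sigma$ to $V\setminus\{v\}$. Put
\[
U_v=\{\sigma\in\Omega_G:\sigma\cap N^+(v)=\emptyset\},\qquad J_v(\sigma)=\mathbf 1\{\sigma\cap N(v)=\emptyset\}.
\]
Fugacities denoted by $\lambda$ are positive, while those denoted by $\kappa$ may vanish. Conditioning $\mu_\lambda$ on some coordinates leaves a hard-core measure $\mu_\kappa$ on the others, with $\kappa\le\lambda$.

The measure $\mu^m$ exists and is unique when $m$ is in the interior of the convex hull of $\Omega_G$ \cite{WJ}. This covers admissible vectors. Indeed, if $m(N^+(v))\le1$ for all $v$, one can greedily choose sets $I_v\subseteq[0,1]$ of measure $m_v$ that are disjoint along edges. For uniform $x\in[0,1]$, the independent set $\{v:x\in I_v\}$ then has marginals $m$.

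Since $\log(\mu^m/\mu_\lambda)$ is affine in $\sigma$, every $p$ with marginals $m$ satisfies
\begin{equation}\label{eq:pyth}
H(p\mid\mu_\lambda)=H(p\mid\mu^m)+H(\mu^m\mid\mu_\lambda).
\end{equation}
The same holds with $\mu^\alpha$ in place of $\mu^m$ if $\alpha(p)=\alpha$ and $\lambda$ is constant. Taking $\lambda\equiv1$ shows that $H(p\mid\mu^m)$ and $H(p\mid\mu^\alpha)$ are at most $n\log2$. Thus the total variation upper bounds in Theorems~\ref{thm:ss} and~\ref{thm:mf} follow from entropy contraction and Pinsker's inequality.

\subsection{Coupling independence and entropy}
We use the following version of coupling independence \cite{CZ,CF}.

\begin{definition}
A vector $\lambda$ is \emph{completely $K$-coupling independent} if, for all $0\le\kappa\le\lambda$ and all $u$ with $\kappa_u>0$,
\[
W_1\bigl(\mu_\kappa(\cdot\mid\sigma_u=1),\,\mu_\kappa(\cdot\mid\sigma_u=0)\bigr)\le K.
\]
\end{definition}

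Let $\kl(a\|b)$ be the relative entropy between Bernoulli laws, and let $P_v^\lambda$ be the heat-bath update of $\mu_\lambda$ at $v$. Define
\[
\cH_v(p\mid\lambda)=\E_p\,\kl\bigl(p(\sigma_v=1\mid\sigma_{-v})\,\big\|\,\mu_\lambda(\sigma_v=1\mid\sigma_{-v})\bigr)
=H(p\mid\mu_\lambda)-H(pP_v^\lambda\mid\mu_\lambda).
\]
The next two lemmas are variants of known results. We prove them in Appendix~\ref{app}, in the degree-free form that we need.

\begin{lemma}\label{lem:AT}
Let $K,\Lambda\ge1$. If $\lambda$ is completely $K$-coupling independent and $\lambda(N^+(v))\le\Lambda$ for all $v$, then every $p$ satisfies $H(p\mid\mu_\lambda)\le C(K,\Lambda)\sum_v\cH_v(p\mid\lambda)$.
\end{lemma}

\begin{lemma}\label{lem:uniq}
A constant fugacity $\lambda\le(1-\delta)\lambda_c(\Delta)$ is completely $(6/\delta)$-coupling independent.
\end{lemma}

\subsection{The nonlinear step as a Glauber step}

\begin{lemma}\label{lem:step}
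Suppose that $m=m(p)$ is $\delta$-admissible, and set $\lambda_v=m_v/p(U_v)$. Then $p(U_v)\ge\delta$ and $\lambda(N^+(v))\le1/\delta$ for all $v$, and
\begin{equation}\label{eq:step}
H(\Tss(p)\mid\mu^m)\le H(p\mid\mu^m)-\frac\delta n\sum_v\cH_v(p\mid\lambda).
\end{equation}
Suppose instead that $0<\alpha=\alpha(p)\le\frac{1-\delta}{\Delta+1}$, and set $d(p)=\frac1n\sum_up(U_u)$ and $\lambda\equiv\alpha/d(p)$. Then $d(p)\ge1-(\Delta+1)\alpha$, $\lambda(N^+(v))\le1/\delta$, and \eqref{eq:step} holds for $\Tmf$ and $\mu^\alpha$.
\end{lemma}

\begin{proof}
The bounds on $p(U_v)$, $d(p)$ and $\lambda$ follow from the union bound. In a single-site exchange at $v$, the set $\sigma$ gains $v$ exactly when $\sigma\in U_v$ and $v\in\sigma'$. It loses $v$ exactly when $v\in\sigma$ and $\sigma'\in U_v$. Averaging over $\sigma'$ gives
\[
\Tss(p)=\frac1n\sum_v\bigl[(1-c_v)p+c_v\,pP_v^\lambda\bigr],\qquad c_v=m_v+p(U_v)\in[\delta,1].
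\]
By convexity, \eqref{eq:step} holds with $\mu_\lambda$ in place of $\mu^m$. Since $p$ and $\Tss(p)$ have the same marginals, \eqref{eq:pyth} gives \eqref{eq:step}. For $\Tmf$, replace $m_v$ and $p(U_v)$ by $\alpha$ and $d(p)$.
\end{proof}

\section{Coupling independence from marginals}

\subsection{A switching inequality for three samples}
A \emph{pair} $(S,T)$ consists of two disjoint independent sets whose union is nonempty and connected in $G$. Given a pair, we always write $B=N^+(S\cup T)$. The \emph{clusters} of two independent sets $(\sigma,\tau)$ are the components of $G[\sigma\triangle\tau]$, written as pairs with $S\subseteq\sigma$ and $T\subseteq\tau$. A pair is a cluster of $(\sigma,\tau)$ if and only if $\sigma\cap B=S$ and $\tau\cap B=T$.

Fix any distribution $p$ on $\Omega_G$ with marginals $m$, vectors $0\le\kappa\le\lambda$, and a vertex $u$ with $\kappa_u>0$. Draw independently
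\[
\sigma^1\sim\mu_\kappa(\cdot\mid\sigma_u=1),\qquad\sigma^2\sim\mu_\kappa(\cdot\mid\sigma_u=0),\qquad\xi\sim p.
\]
Let $\cC$ be the component of $u$ in $G[\sigma^1\triangle\sigma^2]$. Put $\cC_i=\cC\cap\sigma^i$ and $\rho^i=\sigma^i\setminus\cC$. Given $(\cC_1,\cC_2)$, the sets $\rho^1,\rho^2$ are independent hard-core samples on $G-N^+(\cC)$ with fugacities $\kappa$. Hence $\cC_2\cup\rho^1$ has the law of $\sigma^2$, and
\begin{equation}\label{eq:W}
W_1\bigl(\mu_\kappa(\cdot\mid\sigma_u=1),\,\mu_\kappa(\cdot\mid\sigma_u=0)\bigr)\le\E|\cC|.
\end{equation}
Throughout this section, $\{i,j\}=\{1,2\}$. For a pair $(S,T)$, define the events
\begin{align*}
\cX_i(S,T)&=\{\sigma^i\cap B=S,\ \ S\cup T\text{ meets }\cC,\ \ \text{no edge joins $T$ to }\cC_j\},\\
\cY_i(S,T)&=\{\sigma^i\cap B=S,\ \ S\cup T\text{ misses }\cC,\ \ \text{some edge joins $T$ to }\cC_j\}.
\end{align*}
They do not depend on $\xi$. For $A\subseteq B$, let $g_B(A)=p(\xi\cap B=A)/\lambda^A$.

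\begin{lemma}\label{lem:inj}
If $u\notin S\cup T$, then
\[
\kappa^T\Pr[\cX_i(S,T)]\le\kappa^S\Pr[\cY_i(T,S)]
\qquad\text{and}\qquad
\Pr[\cX_i(S,T)]\le\sum_{y\in S}\kappa^{S\setminus\{y\}}\Pr[y\in\cC_i].
\]
\end{lemma}

\begin{proof}
On $\cX_i(S,T)$, let $\cC'$ be the component of $u$ in $G[\cC\setminus(S\cup T)]$. Since $\cC$ is connected and meets $S\cup T$, there is an edge $zy$ with $z\in\cC'$ and $y\in S\cup T$. Consider any such edge. As $z\in B\setminus S$, we have $z\notin\sigma^i$, so $z\in\cC_j$. It follows that $y\in S$ and $y\notin\sigma^j$.

Replace $\sigma^i$ by the independent set $(\sigma^i\setminus S)\cup T$. This changes the symmetric difference only on $S\cup T$, and removes from it every $y$ as above. The new component of $u$ is therefore exactly $\cC'$, and the edge $zy$ shows that $\cY_i(T,S)$ now holds. The replacement is injective, preserves the conditioning at $u$, and multiplies positive weights by $\kappa^T/\kappa^S$. This proves the first inequality.

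For the second, choose one such $y$ and delete $S\setminus\{y\}$ from $\sigma^i$. The vertex $y$ stays in $\cC_i$, because it is adjacent to $\cC'$. For each fixed $y$ this map is injective and divides weights by $\kappa^{S\setminus\{y\}}$.
\end{proof}

\begin{lemma}[Switching inequality]\label{lem:switch}
For every $s\in[0,1]^V$,
\begin{multline}\label{eq:switch}
\E\sum_{z\in\cC}\Bigl[s_z-m(N(z))-m_z\Bigl(1-\frac{\kappa_z}{\lambda_z}\Bigr)\Bigr]\\
\le1+\sum_{i=1}^2\ \sum_{(S,T):\,u\notin S\cup T}\Pr[\cX_i(S,T)]\,s^{S\cup T}\kappa^T\bigl(g_B(T)-g_B(S)\bigr).
\end{multline}
\end{lemma}

\begin{proof}
Given the three samples, declare each vertex $z$ \emph{active} independently, with probability $s_z$ if $z\notin\xi$ and $s_z\kappa_z/\lambda_z$ if $z\in\xi$. A set is active if all its vertices are. Define the following quantities.
\begin{itemize}
\item $k_i$ is the number of active clusters of $(\sigma^i,\xi)$ that meet $\cC$.
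\item $a_i$ is the number of active clusters of $(\rho^i,\xi\setminus\cC)$ adjacent to $\cC_i$.
\item $b_i$ is the number of active clusters of $(\rho^i,\xi\setminus\cC)$ adjacent to $\cC_j$.
\item $e_i$ is the number of edges between $\cC_i$ and $\xi$.
\item $D_i=\cC\cap(\sigma^i\triangle\xi)$, and $f_i$ is the number of inactive vertices in $D_i$.
\end{itemize}
The sets $D_1,D_2$ partition $\cC$.

\smallskip\noindent\textbf{Step 1: counting components.}
In $G[\sigma^i\triangle\xi]$, every edge incident to $D_i$ joins $\cC_i$ to $\xi$, since $\rho^i$ misses $N^+(\cC)$. Delete these edges, of which there are at most $e_i$. The clusters that meet $\cC$ break into the single vertices of $D_i$ and the clusters of $(\rho^i,\xi\setminus\cC)$ adjacent to $\cC_i$. All clusters of the latter kind occur, because a vertex of $\cC_i$ with a neighbor in $\xi$ belongs to $D_i$. Restoring one edge lowers the number of active components by at most one. Hence
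\begin{equation}\label{eq:count}
k_i\ge|D_i|-f_i+a_i-e_i .
\end{equation}

\smallskip\noindent\textbf{Step 2: symmetry outside $\cC$.}
Given $\cC_1,\cC_2,\xi$ and the active vertices, the sets $\rho^1,\rho^2$ are exchangeable. Interchanging them turns $a_i$ into $b_j$. Therefore
\begin{equation}\label{eq:sym}
\E[a_1+a_2]=\E[b_1+b_2].
\end{equation}

\smallskip\noindent\textbf{Step 3: switching.}
Let $X_i$ and $Y_i$ count the active clusters $(S,T)$ of $(\sigma^i,\xi)$ for which $\cX_i(S,T)$ and $\cY_i(S,T)$ hold, respectively. Then $k_i-X_i+Y_i$ counts the active clusters $(S,T)$ in which some $t\in T$ is adjacent to $\cC_j$. Such a $t$ lies in neither $\sigma^i$ nor $\sigma^j$. So $(S,T)$ contains the cluster of $t$ in $(\rho^i,\xi\setminus\cC)$, which is counted by $b_i$. Thus
\begin{equation}\label{eq:kb}
k_i-b_i\le X_i-Y_i .
\end{equation}
Combining \eqref{eq:count}, \eqref{eq:sym} and \eqref{eq:kb}, we obtain
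\[
\E\bigl[|\cC|-f_1-f_2-e_1-e_2\bigr]\le\sum_i\E[X_i-Y_i].
\]
The set $\cC$ is independent of $\xi$ and of the active vertices. A vertex $z$ is inactive with probability at most $1-s_z+m_z(1-\kappa_z/\lambda_z)$, and has on average $m(N(z))$ neighbors in $\xi$. So the left side above is at least the left side of \eqref{eq:switch}.

On the right side, clusters containing $u$ contribute at most $1$ to $X_1+X_2$, since $u$ lies in only one of $D_1,D_2$. If $u\notin S\cup T$, then the contributions of $(S,T)$ to $\E X_i$ and of $(T,S)$ to $\E Y_i$ are
\[
\Pr[\cX_i(S,T)]\,s^{S\cup T}\kappa^Tg_B(T)\qquad\text{and}\qquad\Pr[\cY_i(T,S)]\,s^{S\cup T}\kappa^Sg_B(S).
\]
The first inequality of Lemma~\ref{lem:inj} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Take $p=\mu_\lambda$ and $s\equiv1$. Let $\kappa$ equal $\lambda$ on the subgraph and $0$ elsewhere. For every pair we have $g_B(S)=g_B(T)=g_B(\emptyset)$, and $\kappa_z=\lambda_z$ for $z\in\cC$. Thus \eqref{eq:switch} gives $\delta\,\E|\cC|\le1$. Now apply \eqref{eq:W}.
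\end{proof}

\subsection{Away from equilibrium}
We measure the failure of detailed balance by
\[
\cE(p,\lambda)=\sum_v\sum_{\xi\in U_v}\cE_v(\xi),\qquad\cE_v(\xi)=\Bigl(\sqrt{p(\xi+v)}-\sqrt{\lambda_vp(\xi)}\Bigr)^2 .
\]
The next proposition recovers coupling independence by lowering $\lambda$ on a set of weight $O_\delta(\cE(p,\lambda))$.

\begin{proposition}\label{prop:robust}
Suppose that $m(p)$ is $\delta$-admissible and $\lambda(N^+(v))\le1/\delta$ for all $v$. There is a set $\cB\subseteq V$ with $\lambda(\cB)\le C(\delta)\,\cE(p,\lambda)$ such that the vector
\[
\hat\lambda_v=\begin{cases}\lambda_v,&v\notin\cB,\\ \delta^2\lambda_v/8,&v\in\cB\end{cases}
\]
is completely $(4/\delta)$-coupling independent.
\end{proposition}

\begin{proof}
Let $\eta=\delta/8$ and $R=\lceil\eta^{-1}\log(1/\eta)\rceil$, so that $(1-\eta)^R\le\eta$. Call a pair \emph{small} if $|S\cup T|\le R$. Define
\[
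\err_y=\frac1{\lambda_y}\sum_{(S,T)\text{ small}:\ y\in S}\lambda^{S\cup T}\Bigl(\sqrt{g_B(T)}-\sqrt{g_B(S)}\Bigr)^2,\qquad\cB=\{y:\err_y>\eta^2\}.
\]

\smallskip\noindent\textbf{Step 1: coupling independence.}
Let $\kappa\le\hat\lambda$ and $\kappa_u>0$. Apply Lemma~\ref{lem:switch} with $s=0$ on $\cB$ and $s=1-\eta$ elsewhere. The left side of \eqref{eq:switch} is at least $(\delta-\eta)\E|\cC|-\E|\cC\cap\cB|$.

Suppose that $z\in\cC\setminus\{u\}$, and let $y$ precede $z$ on a shortest path from $u$ in $\cC$. Deleting $z$ from the sample that contains it leaves $y$ in $\cC$, on the same side. Hence $\Pr[z\in\cC]\le\kappa_z\sum_{y\in N(z)}\Pr[y\in\cC]$. Since $\kappa(N(y)\cap\cB)\le\eta$, this gives
\[
\E|\cC\cap\cB|\le1+\eta\,\E|\cC|.
\]

On the right side of \eqref{eq:switch}, only pairs that avoid $\cB$ contribute. For pairs that are not small, use $s^{S\cup T}\le\eta$. For small pairs, use
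\[
a-b\le2\sqrt a\,(\sqrt a-\sqrt b)\le\eta a+\eta^{-1}(\sqrt a-\sqrt b)^2
\]
and the second inequality of Lemma~\ref{lem:inj}. The right side is then at most
\[
1+\eta\sum_i\sum_{(S,T)}\Pr[\cX_i(S,T)]\,p(\xi\cap B=T)+\frac1\eta\sum_{y\notin\cB}\Pr[y\in\cC]\,\err_y .
\]
The double sum is at most the expected number of clusters of $(\sigma^1,\xi)$ and $(\sigma^2,\xi)$ that meet $\cC$, hence at most $\E[|D_1|+|D_2|]=\E|\cC|$. The last term is at most $\eta\,\E|\cC|$. Altogether $(\delta-4\eta)\E|\cC|\le2$. Thus $\E|\cC|\le4/\delta$, and \eqref{eq:W} applies.

\smallskip\noindent\textbf{Step 2: the weight of $\cB$.}
Compare both $\sqrt{g_B(S)}$ and $\sqrt{g_B(T)}$ with $\sqrt{g_B(\emptyset)}$, and use the symmetry $(S,T)\leftrightarrow(T,S)$. Then add the vertices of $T$ one at a time and apply Cauchy--Schwarz. This gives
\[
\sum_y\lambda_y\err_y\le4R^2\sum_{(S,T)\text{ small}}\ \sum_{v\in T}\ \sum_{T'\subseteq T\setminus\{v\}}\lambda^{S\cup T}\Bigl(\sqrt{g_B(T'+v)}-\sqrt{g_B(T')}\Bigr)^2 .
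\]
Since $N^+(v)\subseteq B$, every $\xi$ with $\xi\cap B=T'$ lies in $U_v$. The map $\xi\mapsto\xi+v$ is a bijection from these sets to those with trace $T'+v$ on $B$. The triangle inequality in $\ell^2$ therefore gives
\[
\lambda^{T'+v}\Bigl(\sqrt{g_B(T'+v)}-\sqrt{g_B(T')}\Bigr)^2\le\sum_{\xi:\,\xi\cap B=T'}\cE_v(\xi).
\]
Fix $v$ and $\xi\in U_v$. Put $\omega_z=1$ for $z\in\xi$ and $\omega_z=\lambda_z$ otherwise. A pair with $v\in T$ is determined by $A=S\cup T$. So the total coefficient of $\cE_v(\xi)$ is at most $4R^2\sum_A\omega^{A\setminus\{v\}}$, where $A$ ranges over connected sets containing $v$ with $|A|\le R$ and $|\xi\cap N^+(A)|\le R$.

Grow such a set from $v$ by adding one neighbor at a time. At each stage the possible new vertices have total $\omega$-weight at most $R/\delta+R\le2R/\delta$. Thus $\sum_A\omega^{A\setminus\{v\}}\le(2R/\delta)^R$, and
\[
\eta^2\lambda(\cB)\le\sum_y\lambda_y\err_y\le4R^2(2R/\delta)^R\,\cE(p,\lambda).\qedhere
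\]
\end{proof}

\section{Quantitative convergence}

\subsection{The single-site dynamics}
Let $\sH$ denote Shannon entropy. For any $p$, with $\sigma\sim p$, define
\[
\cI(p)=\sum_v\bigl[\sH(\sigma_v\mid J_v)-\sH(\sigma_v\mid\sigma_{-v})\bigr]\ge0 .
\]
If $m(p)$ is admissible and $\lambda_v=m_v/p(U_v)$, then $\mu_\lambda(\sigma_v=1\mid\sigma_{-v})=p(\sigma_v=1\mid J_v)$. In that case
\begin{equation}\label{eq:I}
\cI(p)=\sum_v\cH_v(p\mid\lambda).
\end{equation}
By \eqref{eq:step}, Theorem~\ref{thm:ss} follows from the next inequality, with $c=\delta/C(\delta)$.

\begin{theorem}\label{thm:ineq}
If $m=m(p)$ is $\delta$-admissible, then $H(p\mid\mu^m)\le C(\delta)\,\cI(p)$.
\end{theorem}

\begin{proof}
Let $\lambda_v=m_v/p(U_v)$ and $b_v=\lambda_v/(1+\lambda_v)$. Note that $1+\lambda_v\le1/\delta$. For $\xi\in U_v$ with $w=p(\xi)+p(\xi+v)>0$, put $a=p(\xi+v)/w$ and $\beta=\sqrt{ab_v}+\sqrt{(1-a)(1-b_v)}$. Jensen's inequality gives $\kl(a\|b_v)\ge-\log\beta^2\ge1-\beta^2$. Therefore
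\[
\cE_v(\xi)=w(1+\lambda_v)(1-\beta^2)\le\delta^{-1}w\,\kl(a\|b_v).
\]
Summing and using \eqref{eq:I}, we get $\cE(p,\lambda)\le\cI(p)/\delta$.

Take $\cB$ and $\hat\lambda$ from Proposition~\ref{prop:robust}, and let $\hat b_v=\hat\lambda_v/(1+\hat\lambda_v)\le b_v$. For $v\in\cB$,
\[
\cH_v(p\mid\hat\lambda)-\cH_v(p\mid\lambda)=p(J_v=1)\,\kl(b_v\|\hat b_v)\le m_v\log\frac{b_v}{\hat b_v}\le\lambda_v\log\frac8{\delta^2}.
\]
By \eqref{eq:pyth} and Lemma~\ref{lem:AT},
\[
H(p\mid\mu^m)\le H(p\mid\mu_{\hat\lambda})\le C(4/\delta,1/\delta)\Bigl(\cI(p)+\lambda(\cB)\log\frac8{\delta^2}\Bigr).
\]
Since $\lambda(\cB)=O_\delta(\cE(p,\lambda))=O_\delta(\cI(p))$, the theorem follows.
\end{proof}

\subsection{The mean-field dynamics}

\begin{proof}[Proof of Theorem~\ref{thm:mf}(1) and (2)]
Let $\lambda=\alpha/d(p)$. By \eqref{eq:pyth}, $H(p\mid\mu^\alpha)\le H(p\mid\mu_\lambda)$. In view of Lemmas~\ref{lem:AT} and~\ref{lem:step}, it suffices to bound the coupling independence constant $K$ of $\lambda$. For (1), take $\delta=1-(\Delta+1)\alpha$ and the trivial bound $K=n$. For (2), we have
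\[
\lambda\le\frac\alpha{1-(\Delta+1)\alpha}\le(1-\delta)\lambda_c(\Delta),
\]
so Lemma~\ref{lem:uniq} gives $K=6/\delta$.
\end{proof}

For the lower bound we use a bottleneck due to Mossel, Weitz and Wormald \cite{MWW}, which was extended to all supercritical fugacities in \cite{GGSVY,GSV}. For every $\lambda_0>\lambda_c(\Delta)$, there are $c>0$ and arbitrarily large bipartite graphs $G_0$, with $h$ vertices and maximum degree at most $\Delta$, on which
\begin{equation}\label{eq:bottle}
\mu_{\lambda_0}(\Omega_0)\le e^{-2ch}\min\{\mu_{\lambda_0}(\Omega_+),\mu_{\lambda_0}(\Omega_-)\}.
\end{equation}
Here $\Omega_+,\Omega_-,\Omega_0$ are the events that the left side has more, fewer, or equally many occupied vertices compared with the right side. As in \cite{DP}, we add cliques to fix the density. A conductance argument is not enough, because the fugacity of the dynamics changes with time. We control this change through the monotonicity of relative entropy.

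\begin{proof}[Proof of Theorem~\ref{thm:mf}(3)]
All constants depend only on $\alpha$ and $\Delta$. Let $\lambda_0=\alpha/(1-(\Delta+1)\alpha)>\lambda_c(\Delta)$, and let $G$ be the disjoint union of $G_0$ and $Lh$ copies of $K_{\Delta+1}$. Choose $A\in\{\Omega_+,\Omega_-\}$ with $\mu^\alpha(A)\le\frac12$.

For constant $\lambda$, the density of $\mu_\lambda(\cdot\mid A)$ is within $1/L$ of $\lambda/(1+(\Delta+1)\lambda)$. If $L$ is a large constant, continuity gives $\lambda\in[e^{-c}\lambda_0,e^c\lambda_0]$ such that $p=\mu_\lambda(\cdot\mid A)$ has density $\alpha$. Write $\mu=\mu_\lambda$ and $\beta=e^{-ch}$. By \eqref{eq:bottle}, $\mu(\Omega_0)\le\beta\mu(A)$. Put
\[
p_t=\Tmf^t(p),\qquad\eps_t=p_t(A^c),\qquad M_t=\mu(A)\max_\sigma\frac{p_t(\sigma)}{\mu(\sigma)},\qquad\gamma_t=|\lambda d(p_t)-\alpha|.
\]
Then $\eps_0=0$ and $M_0=1$. We have $p_{t+1}=p_tP_t$, where $P_t$ picks a uniform vertex, inserts it with probability $\alpha$ if this is possible, and deletes it with probability $d(p_t)$ if it is present. Hence
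\[
\frac{\mu P_t(\sigma)}{\mu(\sigma)}=1+\frac1n\sum_{v\in\sigma}\Bigl(\frac\alpha\lambda-d(p_t)\Bigr)+\frac1n\sum_{v:\,\sigma\in U_v}\bigl(\lambda d(p_t)-\alpha\bigr).
\]
A step that leaves $A$ enters $\Omega_0$. It follows that
\begin{equation}\label{eq:rec}
M_{t+1}\le M_t(1+C\gamma_t),\qquad\eps_{t+1}\le\eps_t+\beta M_{t+1}.
\end{equation}

Next we bound $\gamma_t$. In $\lambda p(U_v)-m_v(p)=\sum_{\sigma\in U_v}(\lambda p(\sigma)-p(\sigma+v))$, a term vanishes unless one of $\sigma,\sigma+v$ is in $A$ and the other is in $\Omega_0$. Hence $\gamma_0\le(1+\lambda)\beta$.

Let $\ell=\log(1/\mu(A))\le Cn$. By Lemma~\ref{lem:step} and \eqref{eq:pyth}, $H(p_t\mid\mu)\le H(p\mid\mu)=\ell$. The binary entropy of $\eps_t$ is at most $2\sqrt{\eps_t}$, so the chain rule gives
\[
H(p_t\mid\mu)\ge(1-\eps_t)\bigl[\ell+H(p_t(\cdot\mid A)\mid p)\bigr]-2\sqrt{\eps_t}.
\]
Thus $(1-\eps_t)H(p_t(\cdot\mid A)\mid p)\le Cn\sqrt{\eps_t}$. By Pinsker's inequality,
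\begin{equation}\label{eq:gamma}
\gamma_t\le\gamma_0+\lambda\|p_t-p\|_\TV\le C\beta+C\sqrt n\,\eps_t^{1/4}.
\end{equation}

Suppose that $t\le\beta^{-1/6}$ and $M_s\le2$ for all $s\le t$. By \eqref{eq:rec} and \eqref{eq:gamma}, we have $\eps_s\le2\beta^{5/6}$ and $\gamma_s\le C\sqrt n\,\beta^{5/24}$ for $s\le t$. Therefore $M_{t+1}\le\exp(C\sqrt n\,\beta^{1/24})\le2$ when $h$ is large. By induction, $p_t(A)\ge\frac34$ for all $t\le e^{ch/6}$. Since $\mu^\alpha(A)\le\frac12$ and $n=\Theta(h)$, the claim follows.
\end{proof}

\section{Algorithmic applications}

We now prove Theorem~\ref{thm:alg} by transferring Theorem~\ref{thm:ineq} to the particle system. In this section $c,C>0$ depend only on $\delta$, and $N\ge4/\delta^2$.

Let $\mu=\mu^m$ and $r_v=\lfloor Nm_v\rfloor$. The state space $\Omega_{N,r}$ consists of all $(\sigma^1,\dots,\sigma^N)\in\Omega_G^N$ with $\sum_k\sigma^k=r$. Since $r(N^+(v))\le N$, an initial state can be built greedily, one vertex at a time. The hypotheses give $|N^+(v)|\le1/\delta$, so each step takes $O_\delta(1)$ operations. The fugacities $m_v/\mu(U_v)$ of $\mu$ lie in $[\delta,1/\delta]$, so $H(p\mid\mu)\le Cn$ for every $p$. The measure $\mu^{\otimes N}$ is constant on $\Omega_{N,r}$.

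Call $(\sigma^k_v)_{k\le N}$ the \emph{row} of $v$, and let $A_v=\sum_kJ_v(\sigma^k)$. Given the other rows, there are $\binom{A_v}{r_v}$ choices for this one. For a distribution $F$ on $\Omega_{N,r}$, let
\[
\cR_v(F)=\E_F\log\binom{A_v}{r_v}-\sH(\text{row of }v\mid\text{other rows}).
\]
This is the expected relative entropy of the conditional law of the row with respect to the uniform law.

\begin{lemma}\label{lem:rows}
If $F$ is invariant under permutations of the particles, then
\[
H(F\mid\mu^{\otimes N})\le C\sum_v\cR_v(F)+Cn\log(Nn).
\]
\end{lemma}

\begin{proof}
Let $p_k$ be the conditional law of $\sigma^k$ given $\sigma^{<k}$. Then $H(F\mid\mu^{\otimes N})=\sum_k\E H(p_k\mid\mu)$.

\smallskip\noindent\textbf{Step 1: the marginals of $p_k$.}
By symmetry, $m_v(p_k)$ is the fraction of the last $l=N-k+1$ particles that contain $v$. The number of such particles is hypergeometric. Hence $\E\|m(p_k)-m\|_2^2\le2n/l$. By Hoeffding's inequality, the event $\|m(p_k)-m\|_\infty\le\delta^2/2$ fails with probability at most $2ne^{-cl}$. On this event, every $m'$ on the segment from $m$ to $m(p_k)$ is $(\delta/2)$-admissible and has $m'_v\ge\delta/2$.

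The clusters of two independent samples from $\mu^{m'}$ can be switched independently without changing their joint law. Keeping only the clusters of size one, we get for every $x\in\mathbb R^V$
\[
\operatorname{Var}_{\mu^{m'}}\bigl(x(\sigma)\bigr)=\frac12\,\E\sum_{\text{clusters }(S,T)}(x(S)-x(T))^2\ge\sum_vx_v^2\,m'_v\,\mu^{m'}(U_v)\ge\frac{\delta^2}4\|x\|_2^2 .
\]
The function $m'\mapsto H(\mu^{m'}\mid\mu)$ and its gradient vanish at $m$, and its Hessian is the inverse covariance matrix of $\mu^{m'}$. On the event above, \eqref{eq:pyth} and Theorem~\ref{thm:ineq} therefore give
\[
H(p_k\mid\mu)\le C\,\cI(p_k)+C\|m(p_k)-m\|_2^2 .
\]
Off this event we use $H(p_k\mid\mu)\le Cn$. Since $\sum_l\min\{1,2ne^{-cl}\}\le C\log(2n)$, we obtain
\begin{equation}\label{eq:chain}
H(F\mid\mu^{\otimes N})\le C\sum_k\E\,\cI(p_k)+Cn\log(Nn).
\end{equation}

\smallskip\noindent\textbf{Step 2: comparison with rows.}
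By definition,
\[
\sum_k\E\,\cI(p_k)=\sum_v\sum_k\Bigl[\sH\bigl(\sigma^k_v\mid J_v(\sigma^k),\sigma^{<k}\bigr)-\sH\bigl(\sigma^k_v\mid\sigma^k_{-v},\sigma^{<k}\bigr)\Bigr].
\]
Fix $v$. Conditioning reduces entropy, so the subtracted terms sum to at least $\sH(\text{row of }v\mid\text{other rows})$.

We bound each remaining term by the expected logarithmic loss of Laplace's rule of succession. If $J_v(\sigma^k)=0$, predict $\sigma^k_v=0$. Otherwise, predict $\sigma^k_v=1$ with probability
\[
\frac{1+\sum_{k'<k}\sigma_v^{k'}}{2+\sum_{k'<k}J_v(\sigma^{k'})}.
\]
The product of the probabilities assigned to the actual outcomes is $1/\bigl((A_v+1)\binom{A_v}{r_v}\bigr)$. Hence $\sum_k\E\,\cI(p_k)\le\sum_v\cR_v(F)+n\log(N+1)$. Substituting into \eqref{eq:chain} completes the proof.
\end{proof}

\begin{lemma}\label{lem:BL}
For every $F$, the transition matrix $P$ of the particle system satisfies
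\[
H(FP\mid\mu^{\otimes N})\le H(F\mid\mu^{\otimes N})-\frac c{Nn}\sum_v\cR_v(F).
\]
\end{lemma}

\begin{proof}
We use two known results. Lee and Yau \cite{LY} proved that the uniform measure on the $r$-subsets $\omega$ of an $A$-element set satisfies
\[
\Ent(f^2)\le\frac{C_0}A\log\Bigl(\frac{A^2}{r(A-r)}\Bigr)\sum_{k<l}\E\bigl(f(\omega^{kl})-f(\omega)\bigr)^2 ,
\]
where $C_0$ is absolute and $\omega^{kl}$ is obtained by transposing $k$ and $l$. Miclo \cite[Proposition 6]{Mic} proved that, if $Q$ is reversible for $\pi$ and $\varrho\Ent_\pi(f^2)\le\langle f,(I-Q^2)f\rangle_\pi$ for all $f$, then $H(\nu Q\mid\pi)\le(1-\varrho)H(\nu\mid\pi)$ for all $\nu$.

Write $P=\frac1n\sum_vQ_v$, where $Q_v$ attempts an exchange at $v$. Given the other rows, $Q_v$ transposes each two of the $A_v$ available particles with probability $1/\binom N2$. We have $r_v\ge\delta N/2$ and $A_v-r_v\ge\delta N$. The holding probability is at least $1-\frac N{2(N-1)}\ge\frac13$, so $I-Q_v^2\succeq\frac23(I-Q_v)$. The two results give $\cR_v(FQ_v)\le(1-c/N)\cR_v(F)$. Since $Q_v$ fixes the other rows, it lowers $H(\cdot\mid\mu^{\otimes N})$ by at least $c\,\cR_v(F)/N$. The lemma follows by convexity.
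\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Choosing a uniform particle at the end is equivalent to permuting the particles uniformly at the start and returning the first one. We may thus assume that the law $F_t$ at time $t$ is permutation invariant. Put $h_t=H(F_t\mid\mu^{\otimes N})$. Then $h_0\le CNn$, and Lemmas~\ref{lem:rows} and~\ref{lem:BL} give
\[
h_{t+1}\le h_t-\frac c{Nn}\bigl(h_t-Cn\log(Nn)\bigr).
\]
So $h_t\le Cn\log(Nn)$ once $t\ge CNn\log N$. Relative entropy with respect to a product measure is superadditive, so the law $\nu$ of the first particle satisfies $H(\nu\mid\mu)\le h_t/N$. Let $N$ be a sufficiently large multiple of $n\eps^{-2}\log(2n/\eps)$, and apply Pinsker's inequality.
\end{proof}

\section{Discussion and open questions}

The thresholds for rapid convergence of both dynamics are now known. The following questions remain.
\begin{enumerate}
\item Our proofs give a constant $c(\delta)$ that is doubly exponentially small in $1/\delta$. Well below $\frac1{3(\Delta+1)}$, the explicit constant of \cite{ACCMS} is much better. Can $c(\delta)$ be taken polynomial in $\delta$?
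\item Theorem~\ref{thm:alg} controls the law of one particle. It does not bound the mixing time of the entire particle system. Is that mixing time $O_\delta(Nn\log(Nn))$?
\item Yang's bound for colorings \cite{Yang} is limited by the uniqueness threshold of certain auxiliary hard-core models. Can Proposition~\ref{prop:robust} replace uniqueness in that argument?
\end{enumerate}

\appendix
\section{Proofs of the auxiliary lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:AT}}
Inequalities of this kind are known under weak dependence \cite{CMT}, and under spectral independence with bounded degrees and marginals \cite{CLV}. To avoid any dependence on the degree, we follow the method of field dynamics, entropic independence and localization from \cite{CFYZ,AJKPV,CE}.

In Steps 1--3, let $\kappa\le\lambda$, $\nu=\mu_\kappa$ and $q\ll\nu$. Write $\nu_v,q_v$ for the marginals. Sums range over vertices with $\kappa_v>0$. Put $\psi(x)=e^x-1-x$ and $\phi(x)=x\log x-x+1$.

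\smallskip\noindent\textbf{Step 1: concentration.}
Suppose that changing coordinate $v$ changes $f:\{0,1\}^V\to\mathbb R$ by at most $b_v$. Reveal $\sigma\sim\nu$ in order of decreasing $b_v$. Given the past, the martingale increment of $f$ at $v$ is $D(\sigma_v-a)$, where $a\le\kappa_v$ is the conditional mean of $\sigma_v$. Coupling independence and the choice of order give $|D|\le Kb_v$. The conditional exponential moment of the increment is at most $e^{a\psi(D)}\le e^{\kappa_v\psi(Kb_v)}$. By the variational formula for relative entropy,
\begin{equation}\label{eq:conc}
\E_qf-\E_\nu f\le H(q\mid\nu)+\sum_v\kappa_v\psi(Kb_v).
\end{equation}

\smallskip\noindent\textbf{Step 2: entropic independence.}
We have $\nu_v=\kappa_v\nu(U_v)\ge\kappa_ve^{-\Lambda}$. Let $L=K^2e^\Lambda$. For $x_v\ge0$, apply \eqref{eq:conc} to $f=\sum_v\pm x_v\sigma_v/L$, with the signs of $q_v-\nu_v$. Since $\psi(Kx/L)\le(K/L)^2\psi(x)$ for $x\ge0$,
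\[
\sum_v\bigl(x_v|q_v-\nu_v|-\nu_v\psi(x_v)\bigr)\le L\,H(q\mid\nu).
\]
The supremum of the $v$th term is $\nu_v\phi(1+|q_v/\nu_v-1|)$. As $\phi(1-x)\le x^2\le3\phi(1+x)$ on $[0,1]$, we conclude that
\begin{equation}\label{eq:EI}
\sum_v\nu_v\phi(q_v/\nu_v)\le3L\,H(q\mid\nu).
\end{equation}

\smallskip\noindent\textbf{Step 3: small fugacities.}
Suppose that $\kappa(N^+(v))\le\eta:=1/(8K)$ for all $v$. We claim that
\begin{equation}\label{eq:small}
H(q\mid\nu)\le4\sum_v\cH_v(q\mid\kappa).
\end{equation}
Write $H=H(q\mid\nu)$ and $\cH=\sum_v\cH_v(q\mid\kappa)$. Put $t_v=\E_qJ_v-\E_\nu J_v$ and $Q=\sum_v\kappa_vt_v^2$. Apply \eqref{eq:conc} to $f=8\sum_v\kappa_vt_vJ_v$, with $b_u=8\sum_{v\in N(u)}\kappa_v|t_v|\le1/K$. By Cauchy--Schwarz,
\[
\sum_u\kappa_u\psi(Kb_u)\le K^2\sum_u\kappa_ub_u^2\le64K^2\eta^2Q=Q.
\]
Hence $8Q\le H+Q$, that is, $Q\le H/7$.

Let $a_v=\frac{\kappa_v}{1+\kappa_v}\E_qJ_v$. Convexity gives $\kl(q_v\|a_v)\le\cH_v(q\mid\kappa)$. Also $\nu_v=\frac{\kappa_v}{1+\kappa_v}\E_\nu J_v$ and $\E_\nu J_v\ge\frac12$. Apply the variational formula to the log-likelihood ratio of the Bernoulli laws with means $a_v$ and $\nu_v$. This gives
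\[
\kl(q_v\|\nu_v)\le2\kl(q_v\|a_v)+\frac{(a_v-\nu_v)^2}{\nu_v(1-\nu_v)}\le2\cH_v(q\mid\kappa)+2\kappa_vt_v^2 .
\]
Thus $\sum_v\kl(q_v\|\nu_v)\le2\cH+H/2$.

Now induct on the number $k$ of positive entries of $\kappa$; the case $k=0$ is trivial. Conditioning on $\sigma_v$ and using the induction hypothesis gives $H\le\kl(q_v\|\nu_v)+4\sum_{u\ne v}\cH_u(q\mid\kappa)$. Summing over $v$ yields $(k-\frac12)H\le(4k-2)\cH$, which is \eqref{eq:small}.

\smallskip\noindent\textbf{Step 4: localization.}
Draw $\sigma$ from $p$ or from $\mu_\lambda$, and give the vertices independent exponential clocks of rate one. Let $S_t$ be the set of vertices of $\sigma$ whose clocks have rung by time $t$. Let $q^t$ and $\nu^t$ be the conditional laws of $\sigma\setminus S_t$ given $S_t$ in the two cases. Then $\nu^t$ is the hard-core measure with fugacities $\kappa^t=e^{-t}\lambda\,\mathbf 1_{V\setminus N^+(S_t)}$. Put $h(t)=\E_pH(q^t\mid\nu^t)$, so that $h(0)=H(p\mid\mu_\lambda)$.

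By the chain rule, $h(t)-h(t+s)$ is the expected relative entropy between the two conditional laws of $S_{t+s}$ given $S_t$. Under these laws a vertex $v$ is added at rate $q^t_v$ and $\nu^t_v$, respectively. Letting $s\to0$ and using \eqref{eq:EI},
\[
-h'(t)=\E_p\sum_v\nu^t_v\,\phi(q^t_v/\nu^t_v)\le3L\,h(t).
\]
At time $t=\log(8K\Lambda)$ we may apply \eqref{eq:small}, which gives
\[
h(t)\le4\sum_v\E_p\cH_v(q^t\mid\kappa^t)\le4\sum_v\cH_v(p\mid\lambda).
\]
The last inequality is the chain rule for $(\sigma_v,S_t)$ given $\sigma_{-v}$, using that $S_t$ has the same law given $\sigma$ in both cases. The lemma follows with $C(K,\Lambda)=4(8K\Lambda)^{3L}$. \qed

\subsection{Proof of Lemma~\ref{lem:uniq}}
Coupling independence in the uniqueness regime is known; see \cite{CF,CJ}. We include a short proof based on Weitz's recursion \cite{Wei}.

Let $d=\Delta-1$ and define $x\in(0,1)$ by $\lambda=x/(1-x)^{d+1}$. The fugacity $\lambda_c(\Delta)$ corresponds to $x=1/d$. For $x\le1/d$, the derivative of $\log\lambda$ with respect to $\log x$ is at most $4$. Hence $dx\le(1-\delta)^{1/4}\le1-\delta/4$, and $K:=1/(1-dx)\le4/\delta$.

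For $\kappa\le\lambda$ and $\kappa_v>0$, let $a$ be the marginal of $v$ under $\mu_\kappa$, and let $w$ be the $W_1$ distance between the two conditionings at $v$. Let $v_1,\dots,v_k$ be the neighbors of $v$ with positive fugacity. Define $a_i,w_i$ in the same way for $v_i$, after setting the fugacities of $v,v_1,\dots,v_{i-1}$ to zero. Removing the neighbors one at a time and using the triangle inequality gives
\begin{equation}\label{eq:weitz}
\frac a{1-a}=\kappa_v\prod_i(1-a_i),\qquad w\le1+\sum_ia_iw_i .
\end{equation}

We claim that $aw\le K\min\{a,x\}$ whenever $k\le d$. We induct on the size of the support of $\kappa$; the hypothesis applies to each $v_i$, since its neighbor $v$ has been removed. Set $a_i=0$ for $k<i\le d$, and let $t=\sum_{i\le d}(x-a_i)_+$. Then $w\le1+K(dx-t)=K(1-t)$. Also $1-a_i\le(1-x)\exp\bigl(\frac{(x-a_i)_+}{1-x}\bigr)$, so
\[
\frac1a\ge1+\frac{1-x}x\,e^{-t/(1-x)}\ge\frac{1-t}x .
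\]
These two bounds prove the claim. For an arbitrary vertex, \eqref{eq:weitz} now gives $w\le1+\Delta Kx=K(1+x)\le6/\delta$. \qed

\end{document}
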